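\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\TA}{T^{\mathrm A}}
\newcommand{\TB}{T^{\mathrm B}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Distance multivariance:\\ Exact moment conditions for estimation and testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
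\maketitle

\begin{abstract}
We find necessary and sufficient moment conditions for the asymptotic theory of distance multivariance. Moments are measured by $V_i=\psi_i(X_i)$, where $\psi_i$ is the distance used for the $i$th of $n$ random vectors. The limit theorem of B\"ottcher, Keller-Ressel and Schilling holds exactly when all $V_i$ are integrable. Sample total multivariance converges almost surely to a finite limit exactly when $\prod_i(1+V_i)^{1/2}$ is integrable. The associated distribution-free tests need less than the limit theorem: the marginals which never endanger their level are those with slowly varying truncated mean, and the critical moment for their consistency has order $n/(n+1)$. Censoring the data at a slowly growing height yields tests which are asymptotically valid and consistent for all distributions, and which keep the local power of the original tests when first moments exist.
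\end{abstract}

\section{Introduction and related work}

Distance multivariance and total distance multivariance, due to B\"ottcher, Keller-Ressel and Schilling \cite{BKS}, extend distance covariance \cite{SRB} to $n\ge2$ random vectors $X_1,\dots,X_n$. They are built from continuous negative definite functions $\psi_i$, the standard choice being $\psi_i(x)=|x|$. Put $V_i=\psi_i(X_i)$. The main result of \cite[Thms.~4.5, 4.10]{BKS} concerns a sample of size $N$ from independent $X_i$. It states that $N$ times the squared sample (total) multivariance converges to a Gaussian quadratic form, provided that
\begin{equation}\label{eq:old}
\E V_i<\infty\quad\text{and}\quad \E\log^{1+\eps}(1+|X_i|^2)<\infty\qquad\text{for all $i$ and some $\eps>0$.}
\end{equation}
This leads to two tests of independence, Tests A and B, which are shown to be consistent under an additional mixed moment condition. We determine what each of these statements really requires. For non-degenerate $X_i$,
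\begin{itemize}
\item the limit theorem holds if, and only if, $\E V_i<\infty$ for all $i$ (Theorem~\ref{thm:limit});
\item sample total multivariance has a finite almost sure limit if, and only if, $\E\prod_i(1+V_i)^{1/2}<\infty$ (Theorem~\ref{thm:slln});
\item the tests keep their level if the truncated means $x\mapsto\E\min(V_i,x)$ vary slowly, which admits Cauchy data; every other marginal, combined with suitable coin tosses, violates any sufficiently small level (Theorem~\ref{thm:level});
\item the tests are consistent against all alternatives with given marginals if, and only if, an explicit growth condition holds; for identically distributed $V_i$ it reads $\Pp(V_i>x)=o(x^{-n/(n+1)})$ (Theorem~\ref{thm:power}).
\end{itemize}
The strongest statement one could hope for is validity and consistency for every distribution. By the above it is false for Tests A and B. It is also false for the permutation test, which needs half a moment (Theorem~\ref{thm:perm}). It becomes true after a simple censoring of the data (Theorem~\ref{thm:censor}).

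The closest earlier result for general $n$ is B\"ottcher's \cite[Thm.~2.5, Rem.~2.6]{Bo}. He removes the mixed moment condition from the tests and shows that \eqref{eq:old} may be replaced by $\E V_i^2<\infty$. Chakraborty and Zhang \cite{CZ} developed a variant of total multivariance for Euclidean distance, and Berschneider and B\"ottcher \cite{BB} analyse the limit law and the finite sample moments. For $n=2$, first moments are known to suffice for the limit theorem, see Edelmann \cite[Thm.~2.1]{Ed} and the earlier work of Lyons \cite{Ly}, and for strong consistency, see Janson \cite{Ja}. These asymptotic results assume at least $\E V_i<\infty$. Moment conditions can be avoided by using bounded $\psi_i$ or ranks \cite{Bo,Bo2}, but this changes the dependence measure. To our knowledge, our converse statements and our results on the original tests for $\E V_i=\infty$ are new even for distance covariance on the real line.

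We treat the statistics as norms of sums in a Hilbert space, as is done for $n=2$ in \cite{Ly,SSGF,Ja}. Theorem~\ref{thm:level} is modelled on the theorem of Gin\'e, G\"otze and Mason \cite{GGM} on Student's statistic. Its proof uses Lindeberg's replacement method and a tail estimate for products in the spirit of Maller \cite{Ma}. The effect of one dominant weight, on which several of our counterexamples rest, is familiar from randomly weighted sums \cite{Br,KM}.

Section~\ref{sec:prelim} introduces the moment conditions, Section~\ref{sec:est} treats the estimators and Section~\ref{sec:tests} the tests. Examples follow in Section~\ref{sec:ex}. The longer proofs are collected in Appendix~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Let $X_i$ take values in $\R^{d_i}$ and have characteristic function $f_i$. Unless stated otherwise, no $X_i$ is a.s.\ constant. Let $\rho_i$ be a symmetric measure on $\R^{d_i}\setminus\{0\}$ with full support and $\int\min(|t|^2,1)\,\rho_i(dt)<\infty$. The function $\psi_i(x):=\int(1-\cos x\cdot t)\,\rho_i(dt)$ is continuous, vanishes only at $0$, and satisfies $\psi_i(x+y)\le2\psi_i(x)+2\psi_i(y)$. With an independent copy $X_i'$ of $X_i$ we set
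\[
V_i:=\psi_i(X_i),\qquad b_i:=\E\psi_i(X_i-X_i')=\int(1-|f_i|^2)\,d\rho_i\in(0,\infty].
\]
Let $\cS$ be the family of the $m:=2^n-n-1$ subsets of $[n]:=\{1,\dots,n\}$ with at least two elements, and let $\rho_S:=\bigotimes_{i\in S}\rho_i$. Multivariance and total multivariance are given by
\[
M_S^2:=\int\Big|\E\prod_{i\in S}\big(e^{\ii X_i\cdot t_i}-f_i(t_i)\big)\Big|^2\rho_S(dt),\qquad M_\tot^2:=\sum_{S\in\cS}M_S^2 .
\]
By \cite[Thm.~3.4]{BKS}, $M_\tot=0$ is equivalent to independence. So is $M_{[n]}=0$ if the $X_i$ are $(n-1)$-independent, i.e.\ if any $n-1$ of them are independent.

The upper index $(l)$ labels iid copies of $(X_1,\dots,X_n)$. A bar denotes the average over $l=1,\dots,N$, and a hat denotes evaluation at the empirical distribution. With $0/0:=0$, put
\[
T_S:=\frac{N\hat M_S^2}{\prod_{i\in S}\hat b_i},\qquad \TA:=T_{[n]},\qquad \TB:=\frac1m\sum_{S\in\cS}T_S .
\]
The letter $T$ stands for either $\TA$ or $\TB$. Tests A and B of \cite[Sec.~4.5]{BKS} reject independence if $\TA\ge x_\alpha$, respectively $\TB\ge x_\alpha$, where $x_\alpha$ is the $(1-\alpha)$-quantile of the $\chi^2_1$ distribution. Test A is intended for $(n-1)$-independent data. For $n=2$ and Euclidean distance both are the test of \cite{SRB}. The critical value comes from Sz\'ekely and Bakirov \cite{SB}: a centred Gaussian vector $\Gamma$ in a separable Hilbert space with $\E\|\Gamma\|^2\le1$ satisfies
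\begin{equation}\label{eq:SB}
\Pp(\|\Gamma\|^2\ge x_\alpha)\le\alpha\qquad\text{for }0<\alpha\le0.215 .
\end{equation}

The functions $h\in L^2(\rho_S)$ with $h(-t)=\overline{h(t)}$ form a real separable Hilbert space $H_S$. Define $Y_i:=e^{\ii X_i\cdot\bullet}-1\in H_{\{i\}}$ and $Y_S:=\bigotimes_{i\in S}Y_i\in H_S$, where $\otimes$ is the tensor product of functions and $Y_\emptyset:=1$. Then $\|Y_i\|^2=2V_i$ and
\begin{equation}\label{eq:Z}
\hat M_S=\|\hat Z_S\|,\qquad \hat Z_S:=\frac1N\sum_{l}\bigotimes_{i\in S}\big(Y_i^{(l)}-\bar Y_i\big),\qquad \hat b_i=\frac1N\sum_l\big\|Y_i^{(l)}-\bar Y_i\big\|^2 .
\end{equation}
If $\E V_i<\infty$, then $b_i=\E\|Y_i-\E Y_i\|^2$, and we write $U_i:=(Y_i-\E Y_i)/\sqrt{b_i}$. Together with $\psi_i(x-y)\ge\frac12\psi_i(x)-\psi_i(y)$ this gives, for any distribution,
\begin{equation}\label{eq:bV}
\tfrac14\E V_i-\tfrac12K\le b_i\le2\E V_i\qquad\text{whenever }\Pp(V_i\le K)\ge\tfrac12 .
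\end{equation}
We use two standard theorems for iid vectors in a separable Hilbert space \cite{LT}: the strong law holds if the norm is integrable, and the central limit theorem holds if it is square integrable. Constants $C$ may change from line to line and never depend on $N$.

The truncated mean $L_i(x):=\E\min(V_i,x)=\int_0^x\Pp(V_i>u)\,du$ is concave and $o(x)$ as $x\to\infty$. Hence, for $N>1/\Pp(V_i>0)$, the equation
\[
\beta_i(N)=L_i\big(N\beta_i(N)\big)
\]
has a unique positive solution, and $\beta_i(N)\uparrow\E V_i$. It describes the size of $\bar V_i$.

\begin{definition}\label{def:cond}
We say that $(X_1,\dots,X_n)$ satisfies

\smallskip a) the \emph{first moment condition} if $\E V_i<\infty$ for all $i$;

\smallskip b) the \emph{slow variation condition} if $x\Pp(V_i>x)/L_i(x)\to0$ as $x\to\infty$, for all $i$;

\smallskip c) the \emph{growth condition} if $\beta_1(N)\cdots\beta_n(N)=o(N)$;

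\smallskip d) the \emph{half moment condition} if $\E\prod_{i=1}^n(1+V_i)^{1/2}<\infty$.
\end{definition}

\begin{remark}\label{rem:cond}
Since $L_i(2x)-L_i(x)\le x\Pp(V_i>x)\le2(L_i(x)-L_i(x/2))$, condition b) says that each $L_i$ varies slowly. For $x=N\beta_i(N)$ we have $\beta_i(N)^n/N=L_i(x)^{n+1}/x$. Therefore c) holds if $\Pp(V_i>x)=o(x^{-n/(n+1)})$ for all $i$, and for identically distributed $V_i$ this is also necessary. In particular, a) implies b), and b) implies c).
\end{remark}

The next two lemmas are proved in Appendix~\ref{sec:proofs}. Lemma~\ref{lem:as}.a) is due to B\"ottcher \cite{Bo}; for Lemma~\ref{lem:second}.a) compare \cite{BB}.

\begin{lemma}\label{lem:as}
Almost surely, and without any moment condition,

\smallskip\textup{a)} $\liminf_N\hat M_S\ge M_S$ for all $S\in\cS$;

\smallskip\textup{b)} $C^{-1}(1+\bar V_i)\le\hat b_i\le2\bar V_i$ and $\|\bar Y_i\|^2\le2\bar V_i$ for all large $N$, with a deterministic constant $C$.
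\end{lemma}

\begin{lemma}\label{lem:second}
\textup{a)} Let $\E_\pi$ denote the average over independent uniform permutations of the $n$ marginal samples. For $N\ge2$ and $S\ne\emptyset$,
\[
\E_\pi\big[N\hat M_S^2\big]=\big(1+(-1)^{|S|}(N-1)^{1-|S|}\big)\prod_{i\in S}\hat b_i .
\]
Hence, for independent $X_i$, we have $\E(T_S\mid\cM)\le N/(N-1)$, where $\cM$ is generated by the $n$ empirical marginal distributions.

\smallskip\textup{b)} Let $X_i$, $i\in R$, be independent with $\E V_i<\infty$. Let $w_1,\dots,w_N$ be fixed vectors in a Hilbert space with $\sum_l\|w_l\|^2=1$. Assume that $|R|\ge2$, or that $|R|=1$ and $\sum_lw_l=0$. Then
\[
\E\Big\|\sum_lw_l\otimes\Big[\bigotimes_{i\in R}\big(U_i^{(l)}-\bar U_i\big)-\bigotimes_{i\in R}U_i^{(l)}\Big]\Big\|^2\le\frac{|R|+2}{N}.
\]
\end{lemma}

\section{Estimating distance multivariance}\label{sec:est}

\subsection{The asymptotic distribution}

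\begin{theorem}[Asymptotic distribution]\label{thm:limit}
Let $X_1,\dots,X_n$ be independent.

\smallskip\textup{a)} If the first moment condition holds, then $(\sqrt N\hat Z_S)_{S\in\cS}$ converges in distribution to $(\G_S)_{S\in\cS}$. The $\G_S$ are independent centred Gaussian vectors, and $\G_S$ has the covariance of $\bigotimes_{i\in S}(Y_i-\E Y_i)$. In particular,
\[
N\hat M_{[n]}^2\xrightarrow{d}\|\G_{[n]}\|^2\qquad\text{and}\qquad N\hat M_\tot^2\xrightarrow{d}\sum_{S\in\cS}\|\G_S\|^2 .
\]

\textup{b)} If it fails, then $N\hat M_{[n]}^2$ and $N\hat M_\tot^2$ tend to infinity in probability.
\end{theorem}

\begin{proof}
a) Lemma~\ref{lem:second}.b) with the scalars $w_l=N^{-1/2}$ gives
\[
\sqrt N\hat Z_S=N^{-1/2}\sum_l\bigotimes_{i\in S}\big(Y_i^{(l)}-\E Y_i\big)+o_\Pp(1).
\]
The summands are iid and centred, and their squared norm has mean $\prod_{i\in S}b_i<\infty$. Apply the central limit theorem in $\bigoplus_SH_S$. The summands for $S\ne S'$ are uncorrelated, since an index lying in only one of the two sets contributes an independent centred factor.

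b) Restrict each $\rho_i$ to $\{|t|>\eps\}$. This can only decrease $\hat M_{[n]}$. The restricted measures are finite, and for small $\eps$ the corresponding constants $b_{i,\eps}$ are positive. So the proof of a) applies and gives a Gaussian limit $\G_\eps$. If $\lambda_j$ are the eigenvalues of its covariance, then $\sum_j\lambda_j=\prod_ib_{i,\eps}$ and
\[
\limsup_N\E e^{-N\hat M_{[n]}^2}\le\E e^{-\|\G_\eps\|^2}=\prod_j(1+2\lambda_j)^{-1/2}\le\Big(1+2\prod_ib_{i,\eps}\Big)^{-1/2}.
\]
As $\eps\downarrow0$ we have $\prod_ib_{i,\eps}\uparrow\prod_ib_i$, which is infinite by \eqref{eq:bV}.
\end{proof}

\subsection{Strong consistency}

\begin{theorem}[Strong law]\label{thm:slln}
\textup{a)} Under the half moment condition, $\hat M_S\to M_S<\infty$ a.s.\ for all $S\in\cS$.

\smallskip\textup{b)} If the half moment condition fails, then $\limsup_N\hat M_\tot=\infty$ a.s.
\end{theorem}

\begin{remark}
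a) By H\"older's inequality it suffices that $\E V_i^{p_i/2}<\infty$ with $\sum_i1/p_i=1$. These exponents are half of those in \cite[Def.~2.3, Thm.~4.3]{BKS}.

\smallskip b) For independent $X_i$ the theorem says that $\hat M_\tot\to0$ a.s.\ if, and only if, $\E\sqrt{V_i}<\infty$ for all $i$.

\smallskip c) For $n\ge3$ we do not claim a converse for the single term $\hat M_{[n]}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:slln}]
The half moment condition is equivalent to $\E\|Y_R\|<\infty$ for all $R\subset[n]$. With the tensor factors in their natural order,
\begin{equation}\label{eq:expand}
\hat Z_S=\sum_{R\subset S}(-1)^{|S\setminus R|}\Big(\frac1N\sum_lY_R^{(l)}\Big)\otimes\bigotimes_{i\in S\setminus R}\bar Y_i .
\end{equation}
Part a) follows by applying the strong law to each average.

b) Suppose that $\Omega_0:=\{\sup_N\hat M_\tot<\infty\}$ has positive probability. By the Borel--Cantelli lemma, $\E\|Y_R\|<\infty$ follows once $\|Y_R^{(N)}\|=O(N)$ a.s.\ on $\Omega_0$. We prove this bound by induction on $|R|$, and indicate the sample size by a second subscript.

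Let $i\ne j$ and $D_i:=Y_i^{(N)}-\bar Y_{i,N-1}$. The usual update formula for a sample covariance reads
\[
N\hat Z_{\{i,j\},N}-(N-1)\hat Z_{\{i,j\},N-1}=\tfrac{N-1}{N}\,D_i\otimes D_j ,
\]
so $\|D_i\|\,\|D_j\|=O(N)$ on $\Omega_0$. Now $|D_j(t)|\ge1-|\hat f_{j,N-1}(t)|$. As in the proof of Lemma~\ref{lem:as}, Fatou's lemma yields
\[
\liminf_N\|D_j\|^2\ge\int(1-|f_j|)^2\,d\rho_j>0\quad\text{a.s.}
\]
Thus $\|D_i\|=O(N)$. The increments $\bar Y_{i,N}-\bar Y_{i,N-1}=D_i/N$ are therefore bounded, so $\|\bar Y_{i,N}\|=O(N)$ and $\|Y_i^{(N)}\|=O(N)$. This settles $|R|=1$.

Let $S\in\cS$ and assume $\E\|Y_R\|<\infty$ for all $R\subsetneq S$. Then all terms of \eqref{eq:expand} with $R\ne S$ converge a.s. Hence $N^{-1}\sum_lY_S^{(l)}$ is bounded on $\Omega_0$, and taking differences gives $\|Y_S^{(N)}\|=O(N)$.
\end{proof}

\section{Tests for independence}\label{sec:tests}

\subsection{The level of the tests}

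If some $\E V_i$ is infinite, the numerator and the denominator of $\TA$ both diverge. The next theorem, which is our main result, identifies the marginals for which the quotient can still be compared with a Gaussian quadratic form. It is proved in Appendix~\ref{sec:proofs}.

\begin{theorem}[Level]\label{thm:level}
\textup{a)} Let $X_1,\dots,X_n$ be independent and satisfy the slow variation condition. Then there are centred Gaussian vectors $\Gamma_N$ with $\E\|\Gamma_N\|^2\le1$ such that
\begin{equation}\label{eq:approx}
\E h(T)-\E h(\|\Gamma_N\|^2)\to0
\end{equation}
for every smooth $h:\R\to\R$ which is constant on some half-line $[x_0,\infty)$. Consequently,
\begin{equation}\label{eq:level}
\limsup_N\Pp(T\ge x_\alpha)\le\alpha\qquad\text{for all }0<\alpha<0.215 .
\end{equation}

\textup{b)} Suppose that $L_1$ does not vary slowly. Then there is $c>0$ with the following property. For every $x\ge1$ there are two-valued $X_2,\dots,X_n$ such that $X_1,\dots,X_n$ are independent and
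\[
\limsup_N\Pp(T\ge x)\ge c/x .
\]
\end{theorem}

\begin{remark}
Since $x_\alpha\sim2\log(1/\alpha)$, we have $c/x_\alpha>\alpha$ for all small $\alpha$. Thus a marginal distribution can be combined with arbitrary bounded marginals, at all levels $\alpha<0.215$, if and only if its truncated mean varies slowly. This is the sense in which the condition is necessary. We do not claim that the tests fail for every joint law which violates it.
\end{remark}

Without slow variation, little more than Markov's inequality survives.

\begin{theorem}[Worst case size]\label{thm:worst}
Let $x>1$.

\smallskip\textup{a)} For all independent $X_1,\dots,X_n$ and all $N\ge2$ we have $\Pp(T\ge x)\le\frac{N}{N-1}\cdot\frac1x$.

\smallskip\textup{b)} Let $\psi_1$ be unbounded and $q<1/(1+x)$. There are independent $X_1,\dots,X_n$, with $\E V_1^p<\infty$ for all $p<1$ and finitely-valued $X_2,\dots,X_n$, such that $\limsup_N\Pp(\TA\ge x)\ge q$.

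\smallskip\textup{c)} Let $d_2=1$ and $\psi_2=|\cdot|^\kappa$. Then \textup{b)} holds for any given $q<1/x$, provided that $\kappa<2$ is close enough to $2$.
\end{theorem}

Part a) is immediate from Lemma~\ref{lem:second}.a); the other parts are proved in Appendix~\ref{sec:proofs}. So $1/\alpha$ is the smallest critical value for $\TA$ which is asymptotically valid for all distances and all distributions. For a fixed unbounded distance we only locate this value in $[1/\alpha-1,1/\alpha]$.

\subsection{Consistency of the tests}

\begin{theorem}[Consistency]\label{thm:power}
Fix the marginal distributions $\mu_1,\dots,\mu_n$.

\smallskip\textup{a)} If the growth condition holds, then $T_S\to\infty$ in probability whenever $M_S>0$. Thus Test B is consistent against all alternatives with these marginals, and Test A against all $(n-1)$-independent ones.

\smallskip\textup{b)} If the growth condition fails, then for every $x>1$ there is a dependent, $(n-1)$-independent law with these marginals such that $\liminf_N\Pp(T\ge x)<1$.
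\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:power}.a)]
Fix an integer $K\ge1$ and let $a:=KN\beta_i(KN)$. By Markov's inequality,
\[
\Pp\big(\bar V_i\ge K\beta_i(KN)\big)=\Pp\Big(\sum_l\min(V_i^{(l)},a)\ge a\Big)\le\frac{NL_i(a)}{a}=\frac1K .
\]
Hence $\prod_{i\in S}\hat b_i\le(2K)^n\prod_{i\in S}\beta_i(KN)$ with probability at least $1-n/K$. The right-hand side is $o(N)$, because each $\beta_i$ is bounded away from zero. Apply Lemma~\ref{lem:as}.a) and let $K\to\infty$.
\end{proof}

Part b) is proved in Appendix~\ref{sec:proofs}, as is the next theorem. It concerns the permutation test, whose $p$-value $p_N$ is the proportion of the permuted samples for which $\hat M_\tot$ is at least as large as observed. This test always keeps its level, but it is not always consistent.

\begin{theorem}[Permutation test]\label{thm:perm}
\textup{a)} If $\E\sqrt{V_i}<\infty$ for all $i$, then $p_N\to0$ a.s.\ under every alternative.

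\smallskip\textup{b)} Let $n=2$, $\alpha<1/2$ and let $\psi_1$ be unbounded. There are dependent $X_1,X_2$, with $\E V_1^p<\infty$ for all $p<1/2$ and two-valued $X_2$, such that $\liminf_N\Pp(p_N\le\alpha)=0$.
\end{theorem}

\subsection{Two tests without moment conditions}

Choose numbers $\tau_N\to\infty$ with $\tau_N^n=o(N)$. Replace $X_i^{(l)}$ by $0$ whenever $V_i^{(l)}>\tau_N$, and let $\tilde T_S$, $\tilde T$ be the statistics $T_S$, $T$ of this censored sample. The \emph{censored tests} reject independence if $\tilde T\ge x_\alpha$. They use the same distances and the same critical value as Tests A and B, and have the same computational cost.

\begin{theorem}[Censored tests]\label{thm:censor}
Let $(X_1,\dots,X_n)$ have an arbitrary distribution; constant components are allowed.

\smallskip\textup{a)} If the $X_i$ are independent, then $\limsup_N\Pp(\tilde T\ge x_\alpha)\le\alpha$ for $0<\alpha<0.215$.

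\smallskip\textup{b)} If $M_S>0$, then $\tilde T_S\to\infty$ a.s. Thus the censored Test B is consistent against all alternatives, and the censored Test A against all $(n-1)$-independent ones.

\smallskip\textup{c)} If the $X_i$ are independent and $\E V_i<\infty$ for all $i$, then $\tilde T-T\to0$ in probability. The same is therefore true under every sequence of alternatives which is contiguous to such a law.
\end{theorem}

The proof is given in Appendix~\ref{sec:proofs}.

\section{Examples}\label{sec:ex}

In this section $d_i=1$ and $\psi_i(x)=|x|$.

\subsection{Cauchy and Pareto tails}

For standard Cauchy variables, $L_i(x)\sim\frac2\pi\log x$. Under independence, $N\hat M_\tot^2\to\infty$ in probability by Theorem~\ref{thm:limit}, while $\hat M_\tot\to0$ a.s.\ by Theorem~\ref{thm:slln}. Although the limit theorem fails, Tests A and B keep their level and are consistent, by Theorems~\ref{thm:level} and~\ref{thm:power}.

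Now let $\Pp(|X_i|>x)\sim c_ix^{-p_i}$ with $0<p_i<1$. Then $\beta_i(N)\asymp N^{1/p_i-1}$. Test B is therefore consistent against all alternatives with these marginals if, and only if,
\[
\frac1{p_1}+\dots+\frac1{p_n}<n+1 .
\]
For distance covariance with a common tail index $p$ this means $p>2/3$. The permutation test is consistent as soon as $p>1/2$.

\subsection{The size of the five per cent test}

Let $n=2$ and $\alpha=0.05$, so that $x_\alpha\approx3.84$. Take $X_1$ as in the proof of Theorem~\ref{thm:worst}; it has finite moments of all orders below one. Let $X_2$ be independent of $X_1$ and take the values $0,1,-1$ with probabilities $0.77$, $0.115$, $0.115$. Formula \eqref{eq:three} below, with $\kappa=1$ and $q=0.23$, gives a value larger than $3.9$. Along a subsequence, the test of \cite{SRB} therefore rejects the true hypothesis with limiting probability at least $23\%$. By Theorem~\ref{thm:worst}.a), no distribution can push this figure above $26.1\%$.

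\appendix
\section{Proofs and auxiliary results}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:as}]
For fixed $t$, the scalar strong law shows that $\hat f_i(t_i)$ and $\hat Z_S(t)$ converge a.s.\ to their population values. By Fubini's theorem, almost surely this convergence holds for almost every $t$. Fatou's lemma gives a), and also $\liminf_N\hat b_i\ge b_i>0$. Choose $K$ with $\Pp(V_i\le K)>1/2$. For large $N$ we may apply \eqref{eq:bV} to the empirical distribution, and the bounds on $\hat b_i$ follow. The bound on $\bar Y_i$ is Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:second}]
a) We have $N\hat M_S^2=N^{-1}\sum_{j,k}\prod_{i\in S}\langle Y_i^{(j)}-\bar Y_i,Y_i^{(k)}-\bar Y_i\rangle$. The permutation average of the $i$th factor is $\hat b_i$ for $j=k$. For $j\ne k$ it is $-\hat b_i/(N-1)$, because the centred vectors sum to zero. This proves the formula. Under independence the permutations preserve the law of the sample, and they do not change the empirical marginals.

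b) Put $r=|R|$. Both $\E\langle U_i^{(j)}-\bar U_i,U_i^{(k)}-\bar U_i\rangle$ and $\E\langle U_i^{(j)}-\bar U_i,U_i^{(k)}\rangle$ equal $\delta_{jk}-1/N$. By independence, the expectation in question is
\[
\sum_{j,k}\langle w_j,w_k\rangle\Big(\delta_{jk}-\big(\delta_{jk}-\tfrac1N\big)^r\Big)
=1-\big(1-\tfrac1N\big)^r+\big(-\tfrac1N\big)^r\Big(1-\Big\|\sum_lw_l\Big\|^2\Big).
\]
The claim follows since $\|\sum_lw_l\|^2\le N$.
\end{proof}

\subsection{Gaussian approximation: Theorems~\ref{thm:level}.a) and \ref{thm:censor}}

\begin{proposition}\label{prop:array}
Let $X_1,\dots,X_n$ be independent, with laws which may depend on $N$ and satisfy $0<b_i<\infty$. Assume that $\|U_i\|^2\le CN$ for all $i$, and that
\begin{equation}\label{eq:lind}
N\,\Pp\Big(\prod_{i\in S}\|U_i\|^2>\eps N\Big)\to0\qquad\text{for all }\eps>0\text{ and }\emptyset\ne S\subset[n].
\end{equation}
Then \eqref{eq:approx} and \eqref{eq:level} hold for $T_\cF:=|\cF|^{-1}\sum_{S\in\cF}T_S$, for every non-empty $\cF\subset\cS$.
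\end{proposition}

\begin{proof}
We have $\hat b_i/b_i=N^{-1}\sum_l\|U_i^{(l)}\|^2-\|\bar U_i\|^2$. The last term has mean $1/N$. The first has mean $1$ and variance at most
\[
N^{-1}\E\|U_i\|^4\le\eps+C^2N\,\Pp(\|U_i\|^2>\eps N).
\]
Hence $\hat b_i/b_i\to1$ in probability. Define $\xi:=|\cF|^{-1/2}(\bigotimes_{i\in S}U_i)_{S\in\cF}\in\bigoplus_{S\in\cF}H_S$. Then $\E\xi=0$ and $\E\|\xi\|^2=1$, and Lemma~\ref{lem:second}.b) gives
\begin{equation}\label{eq:lin}
T_\cF=\Big\|N^{-1/2}\sum_l\xi^{(l)}\Big\|^2+o_\Pp(1).
\end{equation}
By \eqref{eq:lind} there are $\eps_N\to0$ such that $r_N:=N\Pp(\|\xi\|^2>\eps_NN)\to0$. Put $\xi':=\xi\one\{\|\xi\|^2\le\eps_NN\}$. With probability at least $1-r_N$ the truncation changes none of the $N$ summands. By the Cauchy--Schwarz inequality,
\[
\sqrt N\,\|\E\xi'\|=\sqrt N\,\|\E(\xi-\xi')\|\le\sqrt{r_N}.
\]
Thus \eqref{eq:lin} also holds with $\zeta:=\xi'-\E\xi'$ in place of $\xi$. Note that $\E\|\zeta\|^2\le1$ and $\E\|\zeta\|^3\le2\sqrt{\eps_NN}$.

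Let $\Gamma_N$ be centred Gaussian with the covariance of $\zeta$. Then $\E\|\Gamma_N\|^2\le1$ and $\E\|\Gamma_N\|^4\le3$. The function $F(y):=h(\|y\|^2)$ is constant outside a ball, and its third Fr\'echet derivative is bounded. Replace the $\zeta^{(l)}$ one at a time by independent copies of $\Gamma_N$, and expand $F$ to second order. The first and second order terms have equal expectations, so
\[
\Big|\E F\Big(N^{-1/2}\sum_l\zeta^{(l)}\Big)-\E F(\Gamma_N)\Big|\le CN^{-1/2}\big(\E\|\zeta\|^3+\E\|\Gamma_N\|^3\big)\to0 .
\]
As $h$ is bounded and Lipschitz on $[0,\infty)$, this proves \eqref{eq:approx}. For $\alpha<\alpha'\le0.215$ choose $h$ with $\one_{[x_\alpha,\infty)}\le h\le\one_{[x_{\alpha'},\infty)}$. Then \eqref{eq:SB} gives $\limsup_N\Pp(T_\cF\ge x_\alpha)\le\alpha'$. Let $\alpha'\downarrow\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:level}.a)]
Write $\beta_i=\beta_i(N)$ and $a_i:=N\beta_i\to\infty$. Let $\tilde X_i:=X_i\one\{V_i\le a_i\}$, and mark all quantities derived from $\tilde X_i$ by a tilde. By slow variation,
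\[
N\Pp(V_i>a_i)=a_i\Pp(V_i>a_i)/L_i(a_i)\to0 .
\]
So the two samples coincide with probability tending to one, and it suffices to check that the $\tilde X_i$ satisfy the assumptions of Proposition~\ref{prop:array}.

We have $\E\tilde V_i=L_i(a_i)-a_i\Pp(V_i>a_i)\sim\beta_i$, and $\liminf_N\tilde b_i\ge b_i>0$ by Fatou's lemma. Together with \eqref{eq:bV} this gives $\tilde b_i\ge\beta_i/C$ for large $N$. Hence, for some constant $C_0$ and all $N\ge N_0$,
\[
\|\tilde U_i\|^2\le4(\tilde V_i+\E\tilde V_i)/\tilde b_i\le C_0(1+\tilde V_i/\beta_i)\le C_0(1+N).
\]
Let $u\ge2C_0$ and $y:=u\beta_i/(2C_0)$. The event $\|\tilde U_i\|^2>u$ implies $y<V_i\le a_i$. It is empty if $y\ge a_i$. Otherwise $L_i(y)\le\beta_i$, and so
\[
u\,\Pp(\|\tilde U_i\|^2>u)\le2C_0\,\frac{y\Pp(V_i>y)}{L_i(y)} .
\]
Since $\beta_i$ is bounded away from zero, $y\to\infty$ as $u\to\infty$, uniformly in $N$. Therefore
\[
\delta(u):=\sup_{v\ge u}\ \sup_{N\ge N_0}\ \max_i\ v\,\Pp(\|\tilde U_i\|^2>v)\to0\qquad\text{as }u\to\infty .
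\]
Now let $u\ge1$ and $P_i:=\prod_{j\in S\setminus\{i\}}\|\tilde U_j\|^2$. This product has mean one and is independent of $\tilde U_i$. If $\prod_{i\in S}\|\tilde U_i\|^2>u$, then the largest factor satisfies $\|\tilde U_i\|^2>\max(u^{1/n},u/P_i)$. Conditioning on $P_i$ yields
\[
\Pp\Big(\prod_{i\in S}\|\tilde U_i\|^2>u\Big)\le\sum_{i\in S}\E\Big[\delta(u^{1/n})\frac{P_i}{u}\Big]\le\frac{n\,\delta(u^{1/n})}{u}.
\]
The choice $u=\eps N$ gives \eqref{eq:lind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:censor}]
If $X_i$ is constant, then $T_S=\tilde T_S=0$ for all $S\ni i$. Discarding these sets and averaging over the remaining family $\cF$ can only increase the statistics. So we may assume that no component is constant. Put $\tilde X_i:=X_i\one\{V_i\le\tau_N\}$.

a) By Fatou's lemma $\liminf_N\tilde b_i>0$, hence $\|\tilde U_i\|^2\le C\tau_N$. Since $\tau_N^n=o(N)$, the events in \eqref{eq:lind} are eventually empty. Proposition~\ref{prop:array} applies.

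b) By the strong law and $\tau_N\to\infty$, the proportion of censored observations tends to zero a.s. So censoring does not change the pointwise limit of $\hat Z_S(t)$, and Lemma~\ref{lem:as}.a) holds for the censored sample. The denominator of $\tilde T_S$ is at most $(2\tau_N)^{|S|}=o(N)$.

c) Here $\tilde U_i\to U_i$ in mean square, and by independence $\tilde\xi\to\xi$ in mean square. Therefore
\[
\E\Big\|N^{-1/2}\sum_l\big(\tilde\xi^{(l)}-\xi^{(l)}\big)\Big\|^2=\E\|\tilde\xi-\xi\|^2\to0 .
\]
The representation \eqref{eq:lin} holds for $\tilde T$ by a). It holds for $T$ by Lemma~\ref{lem:second}.b), since $\hat b_i\to b_i$ a.s. The claim follows.
\end{proof}

\subsection{One dominant observation: Theorems~\ref{thm:level}.b), \ref{thm:worst} and \ref{thm:perm}}

Let $l^*$ be the first index at which $V_1^{(l)}$ is maximal, and let $\gamma:=V_1^{(l^*)}/\sum_lV_1^{(l)}$.

\begin{lemma}\label{lem:outlier}
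Let $X_1,\dots,X_n$ be independent, let $X_2,\dots,X_n$ be finitely-valued, and put $\theta:=\bigotimes_{i\ge2}U_i$. On the event $\hat b_1>0$, whose probability tends to one, set $w_l:=(Y_1^{(l)}-\bar Y_1)/(N\hat b_1)^{1/2}$. Then
\[
\sqrt{\TA}=\big\|w_{l^*}\otimes\theta^{(l^*)}+W\big\|+o_\Pp(1)\qquad\text{and}\qquad \sqrt\gamma-N^{-1/2}\le\|w_{l^*}\|\le1 .
\]
Given the sample of $X_1$, the vectors $\theta^{(l^*)}$ and $W$ are independent, $\theta^{(l^*)}$ has the law of $\theta$, and $\|W\|^2$ has mean $1-\|w_{l^*}\|^2$.
\end{lemma}

\begin{proof}
By \eqref{eq:Z} we have $\sum_l\|w_l\|^2=1$, $\sum_lw_l=0$ and
\[
\sqrt{\TA}=\Big\|\sum_lw_l\otimes\bigotimes_{i\ge2}\big(U_i^{(l)}-\bar U_i\big)\Big\|\prod_{i\ge2}(b_i/\hat b_i)^{1/2}.
\]
The last product tends to one a.s. Apply Lemma~\ref{lem:second}.b) conditionally on the sample of $X_1$, and take $W:=\sum_{l\ne l^*}w_l\otimes\theta^{(l)}$. With $\Sigma:=\sum_l\|Y_1^{(l)}\|^2$ we have $\|Y_1^{(l^*)}\|^2=\gamma\Sigma$, $\|\bar Y_1\|^2\le\Sigma/N$ and $N\hat b_1\le\Sigma$. This gives the lower bound on $\|w_{l^*}\|$.
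\end{proof}

We call $X_i$ a \emph{$q$-coin} if it takes two values, with probabilities $q$ and $1-q$. Then $\|U_i\|^2=(1-q)/q$ at the first value. For a $\frac12$-coin, $\|U_i\|=1$.

\begin{proof}[Proof of Theorem~\ref{thm:level}.b)]
There are $\eps>0$ and a sequence $y\to\infty$ along which $y\Pp(V_1>y)\ge\eps L_1(y)$. Put $N:=\lfloor y/(2L_1(y))\rfloor$, which tends to infinity. For each $l$,
\[
\Pp\Big(\sum_{j\ne l}V_1^{(j)}\ge y\Big)\le NL_1(y)/y\le\tfrac12 .
\]
The $N$ events $\{V_1^{(l)}>y,\ \sum_{j\ne l}V_1^{(j)}<y\}$ are disjoint. For large $y$ their union has probability at least $\frac12N\Pp(V_1>y)\ge\eps/8$. On this union $\gamma>1/2$, and hence $\|w_{l^*}\|\ge1/2$ for large $N$.

Let $X_3,\dots,X_n$ be $\frac12$-coins, and let $X_2$ be a $q$-coin with
\[
q:=\frac1{1+4(\sqrt{mx}+3)^2}\ge\frac1{65mx}.
\]
Given the sample of $X_1$, with probability at least $3q/4$ we have both $\|\theta^{(l^*)}\|=2(\sqrt{mx}+3)$ and $\|W\|\le2$. If also $\|w_{l^*}\|\ge1/2$, the norm in Lemma~\ref{lem:outlier} is at least $\sqrt{mx}+1$. Thus
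\[
\limsup_N\Pp(\TA\ge mx)\ge3\eps q/32 .
\]
Since $\TB\ge\TA/m$, the claim holds for both statistics.
\end{proof}

\begin{lemma}\label{lem:lacunary}
There are a discrete random variable $\Lambda\ge0$ and integers $N_k\to\infty$ such that $\frac12\le\Pp(\Lambda=0)<1$, $\E\Lambda^p<\infty$ for all $0<p<1$, and
\[
\max_{l\le N_k}\Lambda^{(l)}\Big/\sum_{l\le N_k}\Lambda^{(l)}\to1\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Let $N_1=B_1=1$. For $k\ge2$, the $k$th block consists of the $k^3$ values $N_kB_{k-1}k^{2j}$, $1\le j\le k^3$. Each receives the mass $1/(k^2N_k)$, and $B_k$ denotes the largest of them. Since $B_k/N_k$ does not depend on $N_k$, we can choose $N_k$ so large that
\[
N_k\ge2^kkN_{k-1}\qquad\text{and}\qquad kB_k^{1-1/k}/N_k\le2^{-k}.
\]
The $k$th block has mass $k/N_k\le2^{-k}$, and the remaining mass is put at $0$. The second inequality gives the moment bounds.

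Consider a sample of size $N_k$. The expected number of points in later blocks is at most $2^{-k}$. The number of points in block $k$ is binomial with mean $k$, and the expected number of tied pairs among them is at most $1/(2k)$. So, with probability tending to one, later blocks are not hit and block $k$ contains between $1$ and $2k$ points, all distinct. Let $\Lambda^*$ be the largest. Every other point of block $k$ is at most $\Lambda^*/k^2$. The earlier blocks together contribute at most $N_kB_{k-1}\le\Lambda^*/k^2$.
\end{proof}

An unbounded $\psi_1$ takes every value in $[0,\infty)$. So we can choose $X_1$ with $V_1=\Lambda$, or with $V_1=\Lambda^2$.

\begin{proof}[Proof of Theorem~\ref{thm:worst}.b), c)]
We may assume $q>0$. Take $V_1=\Lambda$ and let $X_3,\dots,X_n$ be $\frac12$-coins. Along $N_k$ we have $\gamma\to1$ in probability, so Lemma~\ref{lem:outlier} gives $\TA\xrightarrow{d}\|U_2\|^2$. For b), let $X_2$ be a $q$-coin and note that $(1-q)/q>x$.

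For c), let $X_2$ take the values $0,1,-1$ with probabilities $1-q$, $q/2$, $q/2$. On $\{X_2=z\}$ we have $b_2\|U_2\|^2=2\E\psi_2(z-X_2)-b_2$. Hence, with probability $q$,
\begin{equation}\label{eq:three}
\|U_2\|^2=\frac{2(1-q+q2^{\kappa-1})}{2q(1-q)+q^22^{\kappa-1}}-1 .
\end{equation}
As $\kappa\uparrow2$, this tends to $1/q>x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
a) Split $Y_i=Y_i\one\{V_i\le K\}+Y_i\one\{V_i>K\}$ and expand $\hat Z_S$ by multilinearity. By Lemma~\ref{lem:second}.a), the term containing only the bounded parts has $\E_\pi\|\cdot\|^2\le2(2K)^{|S|}/N$. For every other term, the triangle inequality and the independence of the permutations bound $\E_\pi\|\cdot\|$ by a product over $i\in S$. Its $i$th factor is twice the sample mean of the norm of the part chosen for $Y_i$. By the strong law,
\[
\limsup_N\E_\pi\hat M_S\le C\max_i\E\big[\sqrt{V_i}\,\one\{V_i>K\}\big]\quad\text{a.s.},
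\]
where $C$ does not depend on $K$. Hence $\E_\pi\hat M_\tot\to0$ a.s. The observed statistic satisfies $\liminf_N\hat M_\tot>0$ by Lemma~\ref{lem:as}.a), and Markov's inequality gives $p_N\to0$.

b) Take $V_1=\Lambda^2$ and $q\in(\alpha,1/2)$. Since $\Pp(\Lambda=0)\ge1/2$, there is an indicator variable $J$ with $\E J=q$ which vanishes on $\{\Lambda>0\}$. Let $X_2:=Jz$ for some $z\ne0$. Then $X_1$ and $X_2$ are dependent, and $\hat M_\tot$ is a fixed multiple of $N^{-1}\|\sum_l(J^{(l)}-\bar J)Y_1^{(l)}\|$. Along $N_k$, Lemma~\ref{lem:lacunary} gives, uniformly over all permutations $\pi$,
\[
\Big\|\sum_l\big(J^{(\pi(l))}-\bar J\big)Y_1^{(l)}\Big\|=\big\|Y_1^{(l^*)}\big\|\Big(\big|J^{(\pi(l^*))}-\bar J\big|+o_\Pp(1)\Big).
\]
For the observed sample $J^{(l^*)}=0$ with probability tending to one, and the bracket tends to $q$. For a proportion $\bar J\to q$ of the permutations it tends to $1-q>q$. Hence $p_N\ge\bar J>\alpha$ with probability tending to one.
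\end{proof}

\subsection{An undetected alternative: Theorem~\ref{thm:power}.b)}

\begin{proof}[Proof of Theorem~\ref{thm:power}.b)]
Let $N\to\infty$ along a subsequence on which $N^{-1}\prod_i\beta_i(N)$ is bounded away from zero. Let $X^\circ$ have the law $\mu_1\otimes\dots\otimes\mu_n$, and mark quantities derived from it by $\circ$. We construct an alternative whose statistic stays close to $T^\circ$ on an event of non-vanishing probability.

\emph{The event.} With $a:=N\beta_i(N)$, the sum $\sum_l\min(V_i^{\circ(l)},a)$ has mean $a$ and variance at most $NaL_i(a)=a^2$. The Paley--Zygmund inequality gives $\Pp(\bar V_i^\circ\ge\beta_i(N)/2)\ge1/8$. By independence and Lemma~\ref{lem:as}.b), there is $c>0$ such that
\[
E_N:=\Big\{\prod_{i=1}^n\hat b_i^\circ\ge cN\Big\}
\]
has probability at least $8^{-n}-o(1)$. This event depends only on the empirical marginals. Fix $x'\in(1,x)$. Lemma~\ref{lem:second}.a) and the conditional Markov inequality give
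\begin{equation}\label{eq:event}
\liminf\Pp\big(E_N\cap\{T^\circ\le x'\}\big)\ge\eta:=8^{-n}(1-1/x')>0 .
\end{equation}

\emph{The alternative.} As $\mu_i$ is non-degenerate, there is a measurable function $g_i$ with bounded support such that $|g_i|\le1$, $\int g_i\,d\mu_i=0$ and $\int|g_i|\,d\mu_i>0$. Put $g:=g_1\otimes\dots\otimes g_n$ and let $0<\eps<1$. The law with density $1+\eps g$ with respect to $\mu_1\otimes\dots\otimes\mu_n$ is dependent and $(n-1)$-independent, and has the marginals $\mu_i$.

We obtain a vector $X$ with this law from $X^\circ$ as follows. With conditional probability $\eps g(X^\circ)^-$, redraw the first coordinate from the distribution proportional to $g(\cdot,X_2^\circ,\dots,X_n^\circ)^+\mu_1$. Otherwise change nothing. Then $X_i=X_i^\circ$ for $i\ge2$, and $D:=Y_1-Y_1^\circ$ satisfies
\[
\E(D\mid X_2,\dots,X_n)=\eps\,\E\big[g_1(X_1^\circ)Y_1^\circ\big]\prod_{i\ge2}g_i(X_i).
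\]
From now on, constants do not depend on $\eps$. The event $D\ne0$ has probability at most $\eps$, and on it both $X$ and $X^\circ$ lie in a fixed bounded set. For $R\subset\{2,\dots,n\}$, the average $\Delta_R:=N^{-1}\sum_lD^{(l)}\otimes Y_R^{(l)}$ therefore satisfies
\begin{equation}\label{eq:Delta}
\E\|\Delta_R-\E\Delta_R\|^2\le C\eps/N,\qquad \|\E\Delta_R\|\le C\eps\,\one\{R=\{2,\dots,n\}\}.
\end{equation}
The indicator appears because each $i\ge2$ outside $R$ contributes the factor $\int g_i\,d\mu_i=0$.

\emph{Comparison.} If $1\notin S$, then $T_S=T_S^\circ$. If $1\in S$ and $S':=S\setminus\{1\}$, then
\[
\hat Z_S-\hat Z_S^\circ=\sum_{R\subset S'}(-1)^{|S'\setminus R|}\Delta_R\otimes\bigotimes_{i\in S'\setminus R}\bar Y_i\;-\;\Delta_\emptyset\otimes\hat Z_{S'} .
\]
Multiply this identity by $(N/\prod_{i\in S}\hat b_i^\circ)^{1/2}$. By Lemmas~\ref{lem:as}.b) and \ref{lem:second}.a), with probability tending to one we have $\hat b_i^\circ\ge1/C$ for all $i$, $\|\bar Y_i\|^2\le C\hat b_i^\circ$ for $i\ge2$, and $\|\hat Z_{S'}\|^2\le\prod_{i\in S'}\hat b_i^\circ$. A non-zero mean $\E\Delta_R$ occurs only for $S=[n]$ and $R=S'$, and on $E_N$ it contributes at most $C\eps$. Thus, on $E_N$ and with probability tending to one,
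\[
\Big(\frac{N}{\prod_{i\in S}\hat b_i^\circ}\Big)^{1/2}\big\|\hat Z_S-\hat Z_S^\circ\big\|\le C\eps+C\sum_{R\subset S'}\sqrt N\,\|\Delta_R-\E\Delta_R\| .
\]
By \eqref{eq:Z} and the strong law, we also have, with probability tending to one,
\[
\big|\hat b_1^{1/2}-(\hat b_1^\circ)^{1/2}\big|^2\le\frac1N\sum_l\|D^{(l)}\|^2\le C\eps .
\]
Now apply Chebyshev's inequality with \eqref{eq:Delta}. For small $\eps$ we find that on $E_N$, outside an event of probability at most $\eta/2+o(1)$,
\[
\sqrt{T_S}\le(1+C\sqrt\eps)\big(\sqrt{T_S^\circ}+C\sqrt\eps\big)\qquad\text{for all }S\in\cS .
\]
By Minkowski's inequality the same bound holds for $T$ and $T^\circ$. Choose $\eps$ so small that $T^\circ\le x'$ then forces $T<x$. By \eqref{eq:event}, $\Pp(T<x)\ge\eta/2-o(1)$ along the subsequence.
\end{proof}

\end{document}
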